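\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\an}{\mathrm{an}}

\title{Definable holomorphic continuations by a single substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Padgett and Speissegger that
convergent generalized power series and multisummable functions are definable
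on complex sectors in $\RR_{\an^*}$ and $\RR_{\G}$, respectively. On a small
cube of arguments, the real and imaginary parts of such a function, written in
polar coordinates, are themselves primitives of the structure. We correct the
boundary cases of both statements, obtain the best possible angle in the
multisummable case, and recover the definability of the complex $\zeta$ and
$\Gamma$ functions.
\end{abstract}

\maketitle

\section{Introduction}

Holomorphic functions that are definable in an o-minimal structure behave in
many ways like algebraic ones, as the work of Peterzil and Starchenko
\cite{PeSt} shows. To apply this theory to a given special function, one has to
find a complex domain on which the function is definable. Knowing that it is
definable on the real line is not enough: by Bianconi \cite{Bi}, the structure
$\RR_{\exp}$ defines the complex exponential on no nonempty open set. Positive
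results on definable continuation were obtained by Kaiser \cite{Ka} for
$\RR_{\an}$, and by Kaiser and Speissegger \cite{KS} and Opris \cite{Op} for
$\RR_{\an,\exp}$.

Van den Dries and Speissegger constructed two o-minimal expansions of
$\RR_{\an}$: the structure $\RR_{\an^*}$, generated by convergent generalized
power series \cite{DS98}, and the structure $\RR_{\G}$, generated by
multisummable functions \cite{DS00}. Both stay o-minimal when $\exp$ is added
\cite{DS00}. We call the generating functions \textbf{primitives}. The main
results of Padgett and Speissegger \cite[Theorems 5 and 12]{PS} say that the
holomorphic continuations of the primitives are definable on suitable sectors.
We reprove these results as Theorems \ref{cgp} and \ref{gev} below.

The argument in \cite{PS} expands $f(ze^{iw})$ in powers of $w$ about $w=0$,
over the whole range of angles at once. This costs a fixed fraction of the
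radius, and the rest of the sector is then treated in $\RR_{\an}$. (In more than
one variable that step needs an additional argument, since the rest of the
sector still accumulates on the hyperplanes $z_j=0$.) In the multisummable case,
the expansion also calls for Cauchy estimates, a class of mixed series with
multisummable coefficients, and results of \cite{DS00} on the definability of
such series.

We use the substitution $z \mapsto ze^{iw}$ of \cite{PS}, with two changes.
First, we let $w$ range only over a small polydisk about an arbitrary real
point. The loss of radius is then as small as we like, so no part of the sector
is left over. Second, in the multisummable case we do not expand in $w$ at all,
but regard it as a further multisummable variable, of weight zero. What remains
is to check that the composite is a primitive. This takes one identity for
$\RR_{\an^*}$ and two inequalities for $\RR_{\G}$, and it uses only the
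definitions of these structures.

The Taylor expansion of $e^{i\alpha\theta}$ and the use of Schwarz reflection
also come from \cite{PS}. For germs in one variable, Dembner
\cite[Proposition 3.14]{De} uses the same expansion, with the angle treated as a
generalized variable. As we recall it, the view of convergent variables as
variables of weight zero underlies the treatment of mixed series in
\cite[Section 3]{DS00}.

Read literally, the two statements in \cite{PS} fail in some boundary cases,
and we prove them with three corrections, each forced by a counterexample. A
generalized power series must converge slightly beyond the domain considered,
as the proof in \cite{PS} assumes (Example \ref{radius}). A multisummable
variable of weight zero must have bounded argument (Remark \ref{compare}).
Finally, the right bound on the angle of a generalized sector is $\phi-\pi/2$,
in place of $(\phi-\pi/2)/M$. This improves on \cite{PS} when $M>1$, while the
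bound stated there can fail when $M<1$ (Proposition \ref{sharp}).

As in \cite{PS}, we deduce a description of where the Riemann zeta function is
definable. Part (2) below is stated in \cite[Theorem 1]{PS} for the half-plane
$\Re w>2$.

\begin{theorem}\label{zeta}
\begin{enumerate}
\item For all $b\in\RR$ and $B>0$, the restriction of $\zeta$ to
$\{w\ne1:\ \Re w>b,\ |\Im w|<B\}$ is definable in $\RR_{\an^*,\exp}$.
\item Let $b>1$, and suppose that $\Im w$ is unbounded on
$\Omega\subseteq\{w:\ \Re w\ge b\}$. Then no o-minimal expansion of
$\RR_{\an^*,\exp}$ defines the restriction of $\zeta$ to $\Omega$.
\end{enumerate}
\end{theorem}

Section \ref{setup} fixes notation and introduces the substitution. In Section
\ref{cgp_sec} we prove Theorems \ref{cgp} and \ref{zeta}, and in Section
\ref{gev_sec} we prove Theorem \ref{gev}. The last two sections are not needed
for these proofs: Section \ref{opt_sec} shows that our angle is optimal, and
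Section \ref{gamma_sec} treats the $\Gamma$ function.

\section{Definable holomorphic continuations}\label{setup}

Let $\LL=(0,\infty)\times\RR$ be the Riemann surface of the logarithm, whose
points we write as $z=(|z|,\arg z)$. Let $\bar\LL:=\LL\cup\{0\}$, where
$|0|=\arg 0=0$ and the sets $\{|z|<s\}$ are the basic neighbourhoods of $0$. We
identify $[0,\infty)$ with the points of argument $0$, and we let
$\Pi:\bar\LL\to\CC$ be the usual projection. For $z\in\LL$ and $\omega\in\CC$ we
set
\[
ze^{\omega}:=\left(|z|e^{\Re\omega},\ \arg z+\Im\omega\right)\in\LL,
\qquad 0e^\omega:=0.
\]
These operations, as well as products and inequalities, apply to tuples
coordinatewise. For $x,\alpha\in[0,\infty)^m$ we write
$x^\alpha:=\prod_j x_j^{\alpha_j}$, with $0^0=1$. A function on an open set
$U\subseteq\bar\LL^m$ is \textbf{holomorphic} if it is continuous on $U$ and
holomorphic on $U\cap\LL^m$.

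\begin{defn}
Let $\R$ be an expansion of the real field. A complex-valued function on a
subset of $\bar\LL^m\times\CC^n$ is \textbf{definable in $\R$} if its graph is
definable when $\bar\LL$ is given the coordinates $(|z|,\arg z)$ and $\CC$ the
coordinates $(\Re y,\Im y)$.
\end{defn}

This is \cite[Definition 2]{PS}, except that we also include the points with a
zero coordinate. For a polyradius $\rho\in(0,\infty)^m$ and
$\Theta\subseteq\RR^m$, we consider the \textbf{polar box}
\[
P(\rho,\Theta):=\left\{xe^{i\theta}:\ 0\le x\le\rho,\ \theta\in\Theta\right\}
\subseteq\bar\LL^m .
\]
Given polyradii $\rho<R$, we fix $t\in(1,2)$ and $\epsilon>0$ such that
\begin{equation}\label{slack}
te^{2\epsilon}\rho\le R.
\end{equation}
This inequality persists when $\epsilon$ is decreased. We write
$\mathbf t:=(t,\dots,t)\in\RR^{2m}$, and for $a\in\RR^m$ we define
\[
\Phi_a:\bar\LL^m\times\bar\LL^m\to\bar\LL^m,\qquad
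\Phi_a(z,w):=\rho z\,e^{i(a+\epsilon\Pi(w))}.
\]

\begin{lemma}\label{cubes}
Let $\Theta\subseteq\RR^m$ be compact and semialgebraic, and let $A$ be the
finite set of all $a\in\epsilon\ZZ^m$ such that $a+\epsilon[0,1]^m$ meets
$\Theta$. Suppose that, for each $a\in A$, the function $f\circ\Phi_a$ is defined
on $[0,1]^{2m}$ and its restriction to this cube is definable in $\R$. Then the
restriction of $f$ to $P(\rho,\Theta)$ is definable in $\R$.
\end{lemma}

\begin{proof}
On $[0,1]^{2m}$ the map $\Phi_a(x,u)=\rho xe^{i(a+\epsilon u)}$ is semialgebraic
in polar coordinates. The graph in question is the union, over $a\in A$, of the
sets
\[
\left\{\big(\Phi_a(x,u),f(\Phi_a(x,u))\big):\ (x,u)\in[0,1]^{2m},\
a+\epsilon u\in\Theta\right\}. \qedhere
\]
\end{proof}

\section{Convergent generalized power series}\label{cgp_sec}

A \textbf{generalized power series} is a formal sum
$F(X)=\sum_\alpha c_\alpha X^\alpha$ with complex coefficients, supported on a
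product $A_1\times\dots\times A_m$ of well-ordered subsets of $[0,\infty)$. If
$\|F\|_R:=\sum_\alpha|c_\alpha|R^\alpha$ is finite, then $F$ defines the function
\[
F(xe^{i\theta}):=\sum_\alpha c_\alpha x^\alpha e^{i\alpha\cdot\theta}
\qquad(0\le x\le R,\ \theta\in\RR^m).
\]
The primitives of $\RR_{\an^*}$ are the restrictions to $[0,1]^m$, for all $m$,
of those $F$ that have real coefficients and satisfy $\|F\|_R<\infty$ for some
$R>(1,\dots,1)$; see \cite{DS98}. A series $F(X,Y)$ is \textbf{mixed} if the
exponents of $Y=(Y_1,\dots,Y_n)$ are natural numbers. In that case we let these
variables range over $\CC$.

\begin{theorem}\label{cgp}
Let $F(X,Y)$ be a mixed generalized power series with $\|F\|_{(R,s)}<\infty$,
and let $\rho<R$, $\sigma<s$ and $B>0$. Then the restriction of $F$ to
\[
P(\rho,[-B,B]^m)\times\{y\in\CC^n:\ |y_j|\le\sigma_j\text{ for each }j\}
\]
is definable in $\RR_{\an^*}$.
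\end{theorem}

We first give the application to $\zeta$.

\begin{proof}[Proof of Theorem \ref{zeta}(1)]
The series $Z(X):=\sum_{n\ge1}X^{\log n}$ has $\|Z\|_{e^{-b}}=\zeta(b)<\infty$
for $b>1$, and
\begin{equation}\label{Z}
\zeta(w)=Z\big((e^{-\Re w},-\Im w)\big)\qquad(\Re w>1).
\end{equation}
Theorem \ref{cgp}, with $R=e^{-2}$ and $\rho=e^{-3}$, therefore defines $\zeta$
on $\{\Re w\ge3,\ |\Im w|\le B\}$ in $\RR_{\an^*,\exp}$. What is left lies in a
compact rectangle, where the entire function $(w-1)\zeta(w)$ is definable in
$\RR_{\an}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cgp}]
We may assume that $B\ge\pi$. Then $\Pi$ maps $P(\sigma,[-B,B]^n)$ onto the
closed polydisk of polyradius $\sigma$, and it does so definably, by means of
restricted sine and cosine. So we can count the $Y_j$ among the generalized
variables and assume that $n=0$.

Let $a\in\RR^m$. For $(x,u)\in[0,1]^{2m}$, the exponential series gives
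$F(\Phi_a(x,u))=G(x,u)$, where
\[
G(X,U):=\sum_{\alpha}\sum_{\nu\in\NN^m}
c_\alpha\rho^\alpha e^{i\alpha\cdot a}
\prod_{j=1}^m\frac{(i\epsilon\alpha_j)^{\nu_j}}{\nu_j!}\;X^\alpha U^\nu .
\]
This series is supported on $A_1\times\dots\times A_m\times\NN^m$, and by
\eqref{slack},
\[
\|G\|_{\mathbf t}=\sum_\alpha|c_\alpha|\left(te^{\epsilon t}\rho\right)^\alpha
\le\|F\|_R<\infty .
\]
Taking real and imaginary parts of the coefficients, we see that $\Re G$ and
$\Im G$ are primitives on $[0,1]^{2m}$. Now apply Lemma \ref{cubes}.
\end{proof}

Theorem 5 of \cite{PS} is stated for the open polysector of the full polyradius
$(R,s)$. The following example shows that the margin in Theorem \ref{cgp} is
necessary.

\begin{ex}\label{radius}
The series $F:=\sum_{n\ge0}2^{-n}X^{13^n}$ has $\|F\|_1=2$. If its restriction to
$\{|z|<1,\ |\arg z|<B\}$ were definable in an o-minimal structure, then so would
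be
\[
\theta\mapsto\lim_{x\to1^-}\Re F(xe^{i\theta})=\sum_n2^{-n}\cos(13^n\theta)
\qquad(|\theta|<B).
\]
But this is Weierstrass's nowhere differentiable function \cite{Ha}, while
definable functions of one variable are differentiable outside a finite set
\cite{vdD}.
\end{ex}

The bound on the argument is necessary as well. This is shown for small radii in
\cite[Proposition 7]{PS}; by taking mean values, we obtain it on the whole disk.

\begin{prop}\label{unbounded}
Let $F$ be a nonconstant generalized power series in one variable with
$\|F\|_R<\infty$, and suppose that $\arg z$ is unbounded on
$\Omega\subseteq\{z\in\LL:\ |z|\le R\}$. Then no o-minimal expansion of
$\RR_{\an^*}$ defines the restriction of $F$ to $\Omega$.
\end{prop}

\begin{proof}
Suppose that one does, and say that $\arg z$ is unbounded above; the other case
is symmetric. By definable choice and monotonicity \cite{vdD}, there is a
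continuous definable function $x(\theta)$ with $x(\theta)e^{i\theta}\in\Omega$ for
large $\theta$, and it has a limit $x_0\in[0,R]$ at $+\infty$. Let $\lambda$ be
the least positive exponent of $F$. The function
\[
v(\theta):=\frac{F(x(\theta)e^{i\theta})-c_0}{x(\theta)^{\lambda}}
=\sum_{\alpha\ge\lambda}c_\alpha x(\theta)^{\alpha-\lambda}e^{i\alpha\theta}
\]
is bounded and definable, so it has a limit at $+\infty$. Hence the mean of
$v(\theta)e^{-i\lambda\theta}$ over $[T,2T]$ tends to $0$ as $T\to\infty$. On the
other hand, dominated convergence gives
\[
v(\theta)e^{-i\lambda\theta}
=c_\lambda+\sum_{\alpha>\lambda}c_\alpha x_0^{\alpha-\lambda}
e^{i(\alpha-\lambda)\theta}+o(1).
\]
Averaging this absolutely convergent sum termwise shows that the same mean tends
to $c_\lambda\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}(2)]
Apply Proposition \ref{unbounded} to $Z$ with $R=e^{-b}$, using \eqref{Z}.
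\end{proof}

\section{Multisummable series}\label{gev_sec}

We use the definitions of \cite{DS00} in the form given in
\cite[Section 4]{PS}. For $z\in\bar\LL^m$, let $|z|$ and $|\arg z|$ be the tuples
of the $|z_j|$ and of the $|\arg z_j|$. For a \textbf{weight} $k\in[0,\infty)^m$,
a polyradius $R$, an angle $\phi>0$ and $p\in\NN$, set
\begin{align*}
S(k,R,\phi)&:=\left\{z\in\bar\LL^m:\ |z|<R,\ k\cdot|\arg z|<\phi\right\},\\
D(k,R,p)&:=\left\{z\in\bar\LL^m:\ |z|<R,\ |z|^k<R^k/(p+1)\right\}.
\end{align*}
Let $\tau=(K,R,r,\phi)$, where $K$ is a nonempty finite set of weights, $r>1$ and
$\phi\in(\frac\pi2,\pi)$. We put
\[
S(\tau):=\bigcap_{k\in K}S(k,R,\phi),\qquad
S_p(\tau):=\bigcap_{k\in K}\big(S(k,R,\phi)\cup D(k,R,p)\big),
\]
and $M:=\max_{k\in K}(k_1+\dots+k_m)$. Each $S_p(\tau)$ is an open neighbourhood
of $0$.

\begin{defn}\label{Gtau}
The class $\G_\tau$ consists of all sums $f=\sum_{p\in\NN}f_p$ on $S(\tau)$ of
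holomorphic functions $f_p:S_p(\tau)\to\CC$ such that
\begin{enumerate}
\item $\sum_p r^p\sup_{S_p(\tau)}|f_p|<\infty$;
\item near $0$, each $f_p$ is given by a convergent power series in $\Pi(z)$.
\end{enumerate}
The primitives of $\RR_{\G}$ are the real-valued restrictions to $[0,1]^m$ of
functions in $\G_\tau$, for all $m$ and all $\tau$ with $R>(1,\dots,1)$.
\end{defn}

In \cite{PS}, condition (2) also prescribes a radius of convergence. This leads
to the same primitives, because by the identity theorem and Riemann's extension
theorem, the series in (2) converges to $f_p$ on every set $\{|z|<s\}$ contained
in $S_p(\tau)$.

The sets $S(\tau)$ and $S_p(\tau)$ are invariant under the conjugation
$z\mapsto\bar z$ that negates all arguments. So $\G_\tau$ is a complex vector
space that is closed under the \textbf{reflection}
$f\mapsto f^*$, where $f^*(z):=\overline{f(\bar z)}$.

\begin{theorem}\label{gev}
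Let $f\in\G_\tau$ and $\rho<R$. Let $\Theta\subseteq\RR^m$ be a nonempty compact
semialgebraic set such that
\[
k\cdot|\theta|<\phi-\frac\pi2\qquad\text{for all }k\in K\text{ and }
\theta\in\Theta.
\]
Then the restriction of $f$ to $P(\rho,\Theta)$ is definable in $\RR_{\G}$.
\end{theorem}

\begin{rmk}\label{compare}
Theorem 12 of \cite{PS} concerns the set
$S':=\bigcap_{k\in K}S(k,\rho,\mu)$, for $0<\mu<(\phi-\pi/2)/M$.
\begin{enumerate}
\item Suppose that for each $j$ there is $k\in K$ with $k_j>0$. Then
$\Theta=\{\theta:\ k\cdot|\theta|\le\mu\text{ for all }k\in K\}$ is compact, so
Theorem \ref{gev} defines $f$ on $S'$ for every $\mu<\phi-\pi/2$. If $M\ge1$, this
includes all the values of $\mu$ allowed in \cite{PS}. For $M<1$, see Section
\ref{opt_sec}.
\item If $k_j=0$ for all $k\in K$, then $\arg z_j$ is unbounded on $S'$, and the
function $\Pi(z_j)\in\G_\tau$ is not definable on $S'$ in any o-minimal structure.
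Theorem \ref{gev} then applies to every part of $S'$ cut out by a bound
$|\arg z|\le(B,\dots,B)$, again for all $\mu<\phi-\pi/2$.
\item For arbitrary $K$ and $M\mu<\phi-\pi/2$, Theorem \ref{gev} applies to
$\Theta=[-\mu,\mu]^m$. This is the range of arguments treated by the proof in
\cite{PS}.
\end{enumerate}
\end{rmk}

\begin{proof}[Proof of Theorem \ref{gev}]
Let $c:=\max\{k\cdot|\theta|:\ k\in K,\ \theta\in\Theta\}$. Choose $\epsilon$ in
\eqref{slack} so small that $\phi':=\phi-c-3M\epsilon>\pi/2$, and set
\[
\tau':=(K',\mathbf t,r,\phi'),\qquad\text{where }
K':=\{(k,0):\ k\in K\}\subseteq[0,\infty)^{2m}.
\]
Fix $a$ in the set $A$ of Lemma \ref{cubes}, so that $k\cdot|a|\le c+M\epsilon$
for $k\in K$. We claim that $g:=f\circ\Phi_a$ belongs to $\G_{\tau'}$.

Let $|(z,w)|<\mathbf t$, and write $z':=\Phi_a(z,w)$. Since $|w_j|<2$, we have
$|z'_j|\le e^{2\epsilon}\rho_j|z_j|$ and
$|\arg z_j'|\le|\arg z_j|+|a_j|+2\epsilon$. Therefore, for all $j$ and all
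$k\in K$,
\[
\frac{|z'_j|}{R_j}\le\frac{|z_j|}{t}\qquad\text{and}\qquad
k\cdot|\arg z'|\le k\cdot|\arg z|+\phi-\phi'.
\]
By the first inequality, $\Phi_a$ maps $D((k,0),\mathbf t,p)$ into $D(k,R,p)$. By
both together, it maps $S((k,0),\mathbf t,\phi')$ into $S(k,R,\phi)$. Hence it maps
$S(\tau')$ into $S(\tau)$ and $S_p(\tau')$ into $S_p(\tau)$.

Write $f=\sum_pf_p$ as in Definition \ref{Gtau}. Then $g=\sum_pf_p\circ\Phi_a$ on
$S(\tau')$, and each $f_p\circ\Phi_a$ is holomorphic on $S_p(\tau')$. Condition (1)
holds because composition does not increase the supremum. Condition (2) holds
because $\Phi_a$ is continuous, $\Phi_a(0)=0$, and $\Pi\circ\Phi_a$ is an entire
function of $\Pi(z,w)$. This proves the claim.

It follows that $(g+g^*)/2$ and $(g-g^*)/2i$ belong to $\G_{\tau'}$. On
$[0,1]^{2m}$ they equal $\Re g$ and $\Im g$, which are therefore primitives. Now
apply Lemma \ref{cubes}.
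\end{proof}

\section{Optimality of the angle}\label{opt_sec}

Our examples are Cauchy--Heine integrals, a standard source of summable series
(see Balser \cite{Ba}). To place them in $\G_\tau$, we cut up the path of
integration, in the spirit of Tougeron \cite{To}. From here on $m=1$, and we
write $z$ for $\Pi(z)$ in algebraic expressions.

\begin{lemma}\label{cauchy}
Let $k,R,\delta>0$, $\phi\in(\frac\pi2,\pi)$ and $\phi/k<|\gamma|\le\pi$. Let
$h:(0,\infty)\to\CC$ be continuous with
$\int_0^\infty|h(s)|e^{\delta s^k}ds<\infty$. Then
\[
f(z):=\int_0^\infty\frac{h(s)\,ds}{1-se^{-i\gamma}z}
\]
belongs to $\G_\tau$, where $\tau=(\{k\},R,r,\phi)$ and $r=\exp(\delta/(2R)^k)$.
\end{lemma}

\begin{proof}
Let $f_p$ be the integral over $I_p:=\{s>0:\ p\le(2Rs)^k<p+1\}$, and let
$s\in I_p$. If $z\in D(k,R,p)$, then $s|z|<\frac12$. If $z\in S(k,R,\phi)$, then
$se^{-i\gamma}z$ lies in a fixed closed cone that does not contain $1$. So the
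modulus of the denominator is at least some $d>0$ that is independent of $p$,
$s\in I_p$ and $z\in S_p(\tau)$. Thus $f_p$ is holomorphic on $S_p(\tau)$ and
satisfies (2). Since $r^p\le e^{\delta s^k}$ on $I_p$, we also have
$r^p\sup|f_p|\le d^{-1}\int_{I_p}|h(s)|e^{\delta s^k}ds$, which gives (1).
\end{proof}

The next proof derives non-definability from a Stokes jump, as is done for the
Stirling function in \cite[Lemma 21]{PS}.

\begin{prop}\label{sharp}
Let $\phi\in(\frac\pi2,\pi)$, $k>\phi/\pi$, $R>0$ and
$\phi-\frac\pi2<k\theta<\phi$. Then there are $r>1$ and
$f\in\G_{(\{k\},R,r,\phi)}$ such that, for every $\rho<R$, no o-minimal expansion
of $\RR_{\G}$ defines $x\mapsto f(xe^{i\theta})$ on $(0,\rho)$.
\end{prop}

\begin{proof}
Choose $\gamma_+$ slightly larger than $\phi/k$ and $\gamma_-$ slightly smaller
than $\theta-\frac\pi{2k}$. By the hypotheses, we can arrange that
\[
\gamma_+<\pi,\qquad\theta-\gamma_-<\pi,\qquad
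\gamma_+-\gamma_-<\frac\pi k<2\pi .
\]
Let $\beta:=(\gamma_++\gamma_-)/2$, so that $0<k(\theta-\beta)<\pi/2$. The function
$H(s):=\exp(-(se^{i\beta})^k)$ on $\LL$ is bounded by $e^{-\eta|s|^k}$, for some
$\eta>0$, on the sector $-\gamma_+\le\arg s\le-\gamma_-$. Set
\[
f_\pm(z):=\int_0^{\infty e^{-i\gamma_\pm}}\frac{H(s)\,ds}{1-sz}.
\]
By Lemma \ref{cauchy}, $f:=f_+$ belongs to $\G_{(\{k\},R,r,\phi)}$ for some $r>1$.
Since $\frac\pi{2k}<\theta-\gamma_-<\pi$, the lemma also puts
$z\mapsto f_-(ze^{i\theta})$ in $\G_{(\{k\},R,r',\phi')}$ for some $r'>1$ and
$\phi'\in(\frac\pi2,\pi)$. So $x\mapsto f_-(xe^{i\theta})$ is definable in
$\RR_{\G}$ on $(0,\rho)$, by Theorem \ref{gev} with $\Theta=\{0\}$.

For $z=xe^{i\theta}$, the only pole between the two rays is $s=1/z$, and the
residue theorem gives
\[
\frac{z}{2\pi i}\big(f_-(z)-f_+(z)\big)=H(1/z)
=\exp\left(-x^{-k}e^{-ik(\theta-\beta)}\right).
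\]
The imaginary part of the right-hand side vanishes on an infinite discrete subset
of $(0,\rho)$. Hence $f_+$ cannot also be definable on this segment.
\end{proof}

For instance, let $\phi=2\pi/3$, $K=\{3/4\}$ and $\mu=\pi/5$. Then
$\phi-\pi/2<\mu<(\phi-\pi/2)/M$, so the set $S'$ of Remark \ref{compare} contains
a segment as in Proposition \ref{sharp}. Thus the bound of
\cite[Theorem 12]{PS} does not hold in general when $M<1$.

\section{The \texorpdfstring{$\Gamma$}{Gamma} function}\label{gamma_sec}

We close by recovering the definability results
\cite[Corollaries 18 and 26]{PS}. For $\Re z>0$, the \textbf{Stirling function}
$J$ is defined by
\[
\log\Gamma(z)=\left(z-\tfrac12\right)\log z-z+\tfrac12\log2\pi+J(z).
\]

\begin{cor}
Let $b,B>0$ and $\alpha\in(0,\frac\pi2)$, and set
$\Sigma:=\{z\in\CC:\ |z|\ge b,\ |\arg z|\le\alpha\}$. Then the restriction of $J$
to $\Sigma$ is definable in $\RR_{\G}$, and the restriction of $\Gamma$ to
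$\{z\in\Sigma:\ |\Im\log\Gamma(z)|\le B\}$ is definable in $\RR_{\G,\exp}$.
\end{cor}

\begin{proof}
Binet's second formula \cite[\S12.32]{WW} states that
$J(z)=2\int_0^\infty\arctan(s/z)(e^{2\pi s}-1)^{-1}ds$. Let
$\ell(s):=-\log(1-e^{-2\pi s})$ for $\Re s>0$. Integrating by parts, we get for
$w>0$ that
\[
J(1/w)=\frac w\pi\,\Re f(w),\qquad\text{where }
f(w):=\int_0^\infty\frac{\ell(s)\,ds}{1-isw}.
\]
Choose $\sigma\in(\alpha,\frac\pi2)$ and
$\phi\in(\frac\pi2+\alpha,\frac\pi2+\sigma)$, and rotate the path of integration to
$\arg s=\sigma$; no pole is crossed. Now apply Lemma \ref{cauchy} with $k=1$,
$\gamma=-\frac\pi2-\sigma$, $h(s)=e^{i\sigma}\ell(se^{i\sigma})$ and $R>1/b$. It
shows that $f$ extends to an element of $\G_{(\{1\},R,r,\phi)}$ for some $r>1$. By
the identity theorem, $J(1/w)=\frac w{2\pi}(f+f^*)(w)$ for $0<|w|<R$ and
$|\arg w|<\frac\pi2$. The first assertion follows from Theorem \ref{gev} with
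$\rho=1/b$ and $\Theta=[-\alpha,\alpha]$.

Consequently $\log\Gamma$ is definable on $\Sigma$ in $\RR_{\G,\exp}$. This
structure also defines the complex exponential on the strip
$\{|\Im w|\le B\}$, which gives the second assertion.
\end{proof}

\end{document}
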